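\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Assumption}{Assumption}
\renewcommand{\theAssumption}{\Alph{Assumption}}

\newcommand{\E}{\mathbf{E}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\leftarrow}
\newcommand{\MME}{\mathrm{MME}}
\newcommand{\MES}{\mathrm{MES}}
\newcommand{\VaR}{\mathrm{VaR}}
\newcommand{\MRV}{\mathcal{MRV}}
\newcommand{\RV}{\mathcal{RV}}
\newcommand{\cinP}{\stackrel{P}{\to}}

\title{A short proof of the limit theorem for risk contagion\\ under hidden regular variation}
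\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Marginal Mean Excess} (MME) and the \emph{Marginal Expected Shortfall} (MES) measure how one risk responds when a second risk is large. Das and Fasen determined the asymptotic behavior of both under hidden regular variation and two integrability conditions. We derive the two limits together from one pointwise inequality: the truncated payoff lies between a continuous test function and a dilation of that same function. The proof starts from the definition of regular variation and uses only Tonelli's theorem and monotone convergence. It also shows that the integrability conditions are necessary for the threshold form of the limits, and it gives the correct normalization when the conditioning variable has atoms. The same test function yields a short proof that the empirical estimators are consistent.
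\end{abstract}

\noindent\textbf{AMS subject classifications:} Primary 60G70, 62G32; secondary 60F05.\\
\textbf{Keywords:} asymptotic tail independence, consistency, expected shortfall, hidden regular variation, mean excess.

\section{Introduction}\label{sec:intro}

Heavy-tailed losses are common in finance, insurance and hydrology, and regular variation is the usual language for describing them \cite{Resnick2007}. Two such losses may be \emph{asymptotically tail independent}, so that an extreme value of one is seldom accompanied by an equally rare value of the other. Even then, a large value of the second loss can drive the conditional mean of the first to infinity. \emph{Hidden regular variation} \cite{Resnick2002} describes the residual dependence behind this effect.

Let $\bZ=(Z_1,Z_2)$ be a non-negative risk vector. For $0<p<1$ we abbreviate the Value-at-Risk of $Z_2$ at level $1-p$ by
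\[
t_p:=\VaR_{1-p}(Z_2)=\inf\{t:\Pr(Z_2>t)\le p\}.
\]

\begin{Definition}[Marginal Mean Excess and Marginal Expected Shortfall]
For $0<p<1$,
\[
\MME(p)=\E[(Z_1-t_p)_+\mid Z_2>t_p],\qquad \MES(p)=\E[Z_1\mid Z_2>t_p].
\]
\end{Definition}

For tail dependent risks, Cai, Einmahl, de Haan and Zhou \cite{CEHZ} showed that $\MES(p)$ grows like a multiple of $\VaR_{1-p}(Z_1)$. Their constant vanishes under asymptotic tail independence. The main result of Das and Fasen \cite[Theorems 3.1 and 3.5]{DF} gives the rate and the constant in this case, for both measures, in terms of the hidden regular variation of $\bZ$. Further models covered by their result are studied in \cite{DF2}.

The proof in \cite{DF} writes the MME as an integral of ratios of joint tail probabilities. These ratios converge pointwise, a fact which rests on the portmanteau theorem and on the boundaries of rectangles being null sets of the limit measure. Dominated convergence then treats a bounded range, Fatou's lemma shows that the limit is finite, and an iterated limit removes the truncation. A parallel argument is indicated for the MES. Related limits are known under other hypotheses. Cai and Musta \cite[Proposition 2.1]{CM} also integrate tail probabilities and use a generalized dominated convergence theorem. Kulik and Soulier \cite[Lemma 2.3]{KS}, working in the conditional extreme value model, combine weak convergence of conditional laws with the theorem on convergence of uniformly integrable means.

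In this paper we avoid passing to the limit in the probabilities of rectangles or in conditional laws. Both risk measures are, after scaling, integrals of a payoff $\phi$ which increases in each coordinate. For a truncation $\phi_M$ of this payoff we write down a continuous function $h_M$ with
\[
h_M(\bz)\le \phi_M(\bz)\le h_M\big((1+1/M)\bz\big).
\]
The definition of regular variation applies directly to the two outer functions. By homogeneity, their limits differ by the factor $(1+1/M)^{\alpha_0}$, where $\alpha_0$ is the hidden tail index. One chain of inequalities then gives the existence, the value and the finiteness of the limit, for the MME and the MES at once.

The ingredients have precedents. The truncation levels are those of \cite{DF}, and a truncated payoff appears there in the proof of Lemma 4.2. Replacing an indicator by a linear ramp is the classical device from the proof of the portmanteau theorem \cite[Theorem 2.1]{Bil}, and squeezing a monotone function between nearby scales is routine in regular variation. Our observation is that a single ramp and its dilation prove the whole theorem.

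Section~\ref{sec:prelim} contains the definitions and assumptions. The limit theorem is proved in Section~\ref{sec:main}, followed by a converse and an example concerning atoms. Section~\ref{sec:est} applies the same test function to the empirical estimators, and Section~\ref{sec:concl} concludes. We write $x_+=\max(x,0)$ and $\mu(f)=\int f\,\mathrm d\mu$, and $\cinP$ stands for convergence in probability. Statement numbers in \cite{CM,DF,KS} refer to the arXiv versions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regular variation}

We write $f\in\RV_\rho$ if $f(ct)/f(t)\to c^\rho$ as $t\to\infty$ for every $c>0$. A \emph{test function} is a bounded continuous $h:[0,\infty)^2\to[0,\infty)$ which vanishes on $\{\min(z_1,z_2)\le\delta\}$ for some $\delta>0$. It is called \emph{increasing} if it is non-decreasing in each coordinate. The following is \cite[Definition 2.1]{DF} for the cone $\mathbb E_0=(0,\infty)^2$; see also \cite{LRR}.

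\begin{Definition}[Regular variation on $\mathbb E_0$]
Let $b_0(s)\uparrow\infty$. Let $\nu_0$ be a non-zero Borel measure on $\mathbb E_0$, finite on sets bounded away from the axes, with $\nu_0(cA)=c^{-\alpha_0}\nu_0(A)$ for $c>0$, where $\alpha_0>0$. We write $\bZ\in\MRV(\alpha_0,b_0,\nu_0,\mathbb E_0)$ if
\begin{equation}\label{eq:def}
\lim_{s\to\infty}s\,\E\, h\big(\bZ/b_0(s)\big)=\nu_0(h)\qquad\text{for every test function }h.
\end{equation}
\end{Definition}

For functions $f\ge0$, homogeneity takes the form
\begin{equation}\label{eq:hom}
\nu_0\big(f(c\,\cdot)\big)=c^{\alpha_0}\nu_0(f),\qquad c>0.
\end{equation}
It also gives $\nu_0((1,\infty)^2)>0$, because countably many dilates of $(1,\infty)^2$ cover $\mathbb E_0$.

\subsection{Assumptions}

Put $H(t)=\Pr(Z_1>t,Z_2>t)$ and
\[
b_0(s)=\inf\{t\ge0:H(t)\le1/s\},\qquad b_0^\la(t)=\inf\{s>0:b_0(s)\ge t\}.
\]

\begin{Assumption}\label{A}
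With this scaling function, $\bZ\in\MRV(\alpha_0,b_0,\nu_0,\mathbb E_0)$.
\end{Assumption}

Since $b_0(s)\to\infty$, we have $H(t)>0$ for all $t$. In particular $t_p\to\infty$ as $p\downarrow0$.

\begin{Assumption}\label{B}\mbox{}
\begin{itemize}
\item[(B1)] $\displaystyle\lim_{M\to\infty}\limsup_{t\to\infty}\int_M^\infty\frac{\Pr(Z_1>xt,Z_2>t)}{H(t)}\,\mathrm dx=0$.
\item[(B2)] $\displaystyle\lim_{M\to\infty}\limsup_{t\to\infty}\int_0^{1/M}\frac{\Pr(Z_1>xt,Z_2>t)}{H(t)}\,\mathrm dx=0$.
\end{itemize}
\end{Assumption}

These hypotheses follow from those of \cite{DF}. Assumption~\ref{A} is part of their (A5), and their (A1)--(A4) will not be needed. Assumption~\ref{B} is theirs, with the inner limits relaxed to upper limits.

For $t>0$ and measurable $f\ge0$ define
\[
\mu_t(f)=\frac{\E f(\bZ/t)}{H(t)}.
\]
The next lemma restates \eqref{eq:def} with the threshold as the parameter. This change of parameter is standard and is taken for granted in \cite{DF}. We prove it to keep the paper self-contained.

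\begin{Lemma}\label{lem}
Let Assumption~\ref{A} hold. As $t\to\infty$, we have $\mu_t(h)\to\nu_0(h)$ for every increasing test function $h$, and $b_0^\la(t)H(t)\to1$.
\end{Lemma}

\begin{proof}
Since $H$ is right-continuous, $b_0(s)\le t$ is equivalent to $s\le1/H(t)$. Hence each of the two choices $s=1/H(t)$ and $s=b_0^\la(t)$ tends to infinity and satisfies $b_0(s-1)\le t\le b_0(s+1)$ for large $t$. For either choice,
\[
s\,\E\, h\big(\bZ/b_0(s+1)\big)\le s\,\E\, h(\bZ/t)\le s\,\E\, h\big(\bZ/b_0(s-1)\big),
\]
and both bounds tend to $\nu_0(h)$ by \eqref{eq:def}. The first choice gives the first claim. Dividing the two resulting limits for $h(\bz)=\min\{1,(\min(z_1,z_2)-1)_+\}$, which has $\nu_0(h)>0$, gives the second.
\end{proof}

\section{Asymptotic behavior of the MME and the MES}\label{sec:main}

\subsection{The limit theorem}

Define
\[
p^*=\Pr(Z_2>t_p)\qquad\text{and}\qquad I_a=\int_a^\infty\nu_0\big((x,\infty)\times(1,\infty)\big)\,\mathrm dx,\quad a\in\{0,1\}.
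\]
If $Z_2$ has a continuous distribution function, then $p^*=p$. Remark~\ref{rem:p} discusses the general case.

\begin{Theorem}\label{thm}
Let Assumption~\ref{A} hold.
\begin{itemize}
\item[(a)] Under {\rm(B1)}, we have $0<I_1<\infty$ and
\[
\lim_{p\downarrow0}\frac{p^*\,b_0^\la(t_p)}{t_p}\,\MME(p)=I_1.
\]
\item[(b)] Under {\rm(B1)} and {\rm(B2)}, we have $0<I_0<\infty$ and
\[
\lim_{p\downarrow0}\frac{p^*\,b_0^\la(t_p)}{t_p}\,\MES(p)=I_0.
\]
\end{itemize}
\end{Theorem}

\begin{proof}
Take $a=1$ for (a) and $a=0$ for (b). For $M\ge2$ put
\begin{align*}
\phi(\bz)&=(z_1-a)_+\,\ind_{\{z_2>1\}},\\
\phi_M(\bz)&=\big(\min(z_1,M)-\max(a,1/M)\big)_+\,\ind_{\{z_2>1\}},\\
h_M(\bz)&=\big(\min(z_1,M)-\max(a,1/M)\big)_+\,\min\{1,M(z_2-1)_+\}.
\end{align*}
The functions $\phi$ and $\phi-\phi_M$ are the integrals of $\ind_{\{z_1>x,\,z_2>1\}}$ over $x\in(a,\infty)$ and over $x\in(a,\infty)\setminus[1/M,M]$, respectively. So by Tonelli's theorem $\nu_0(\phi)=I_a$, and the hypothesis says precisely that $\varepsilon_M:=\limsup_{t\to\infty}\mu_t(\phi-\phi_M)$ tends to $0$ as $M\to\infty$.

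Each $h_M$ is an increasing test function, and
\begin{equation}\label{eq:key}
h_M(\bz)\le\phi_M(\bz)\le h_M\big((1+1/M)\bz\big).
\end{equation}
Indeed, for $z_2>1$ the dilation raises the second factor of $h_M$ to $1$ and does not lower the first. Integrating \eqref{eq:key} with respect to $\mu_t$ and using Lemma~\ref{lem} and \eqref{eq:hom}, we get
\begin{equation}\label{eq:chain}
\nu_0(h_M)\le\liminf_{t\to\infty}\mu_t(\phi)\le\limsup_{t\to\infty}\mu_t(\phi)\le(1+1/M)^{\alpha_0}\,\nu_0(h_M)+\varepsilon_M.
\end{equation}
As $M\to\infty$ we have $h_M\uparrow\phi$, so both ends tend to $\nu_0(\phi)$ by monotone convergence. Thus
\begin{equation}\label{eq:t}
\frac{\Pr(Z_2>t)}{t\,H(t)}\,\E[(Z_1-at)_+\mid Z_2>t]=\mu_t(\phi)\longrightarrow I_a\qquad(t\to\infty).
\end{equation}
The limit is finite because the right end of \eqref{eq:chain} is finite for large $M$. It is positive because $\phi>0$ on $(1,\infty)^2$. Now put $t=t_p$ and use $1/H(t)\sim b_0^\la(t)$.
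\end{proof}

\begin{Remark}\label{rem:p}
Theorems 3.1 and 3.5 of \cite{DF}, where $t_p$ is also written $b_2(1/p)$, display $p$ in place of $p^*$. The first equality in the proof there identifies the two. Since $0<I_a<\infty$, Theorem~\ref{thm} shows that the formulas with $p$ hold \emph{if and only if} $p^*/p\to1$. So it contains those formulas in every case in which they are true.

Write $\overline F_2(t)=\Pr(Z_2>t)$. For small $p$ and $0<c<1$, the definition of $t_p$ gives
\[
1\le p/p^*\le\overline F_2(ct_p)/\overline F_2(t_p).
\]
Hence $p^*=p$ if $\overline F_2$ is continuous, as is supposed in the discussion of copulas in \cite[Section 2.1]{DF}. Likewise $p^*/p\to1$ if $\overline F_2$ is regularly varying, as is supposed in \cite[Section 4]{DF}. Example~\ref{ex} shows that some such condition is needed.
\end{Remark}

The left half of \eqref{eq:key} also gives a converse.

\begin{Corollary}
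Let Assumption~\ref{A} hold. Then {\rm(B1)} holds if and only if $I_1<\infty$ and \eqref{eq:t} holds with $a=1$. Both {\rm(B1)} and {\rm(B2)} hold if and only if $I_0<\infty$ and \eqref{eq:t} holds with $a=0$.
\end{Corollary}

\begin{proof}
One direction was proved above. Conversely, suppose $\mu_t(\phi)\to\nu_0(\phi)<\infty$. Since $\phi-\phi_M\le\phi-h_M$, Lemma~\ref{lem} gives $\varepsilon_M\le\nu_0(\phi)-\nu_0(h_M)$, which tends to $0$.
\end{proof}

\subsection{An example with atoms}

The following variant of the Bernoulli mixture in \cite[Example 3.10]{DF} satisfies all of Assumptions A and B of that paper. Nevertheless, $p^*$ cannot be replaced by $p$.

\begin{Example}\label{ex}
Let $\Pr(X>x)=x^{-2}$ and $\Pr(V>x)=x^{-3}$ for $x\ge1$, and put $D=2^{\lfloor\log_2V\rfloor}\le V$. Let the law of $\bZ$ be the equal mixture of the laws of $(X,1)$, $(1,D)$ and $(V,V)$. Then $Z_1$ is integrable and has support $[1,\infty)$. The first component of the mixture makes $\bZ$ regularly varying on $[0,\infty)^2\setminus\{(0,0)\}$, with index $2$ and scaling function $b(s)\sim(s/3)^{1/2}$.

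Only the third component contributes to the limit on $\mathbb E_0$. We have $H(t)=t^{-3}/3$ for $t\ge1$, and Assumption~\ref{A} holds with
\[
\alpha_0=3,\qquad b_0(s)=(s/3)^{1/3}\ \ (s\ge3),\qquad \nu_0(h)=\int_0^\infty h(x,x)\,3x^{-4}\,\mathrm dx.
\]
In particular $b(s)/b_0(s)\to\infty$. For $t\ge1$ and $x>0$,
\[
\frac{\Pr(Z_1>xt,Z_2>t)}{H(t)}=\max(x,1)^{-3}+t^3\Pr(D>t)\,\ind_{\{x<1/t\}}.
\]
The last term has integral at most $1/t$. So (B1) and (B2) hold, even with inner limits, and $I_1=1/2$, $I_0=3/2$.

For integers $j\ge1$ we have $\Pr(Z_2>2^j)=\frac38\,8^{-j}$ and $\Pr(Z_2\ge2^j)=\frac23\,8^{-j}$. Both $p=\frac38\,8^{-j}$ and $p=\frac12\,8^{-j}$ therefore give $t_p=2^j$, with $p/p^*=1$ and $p/p^*=4/3$, respectively. By Theorem~\ref{thm}, the quantity $p\,b_0^\la(t_p)\MME(p)/t_p$ tends to $1/2$ along the first sequence and to $2/3$ along the second. For the MES the two limits are $3/2$ and $2$.
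\end{Example}

\section{Estimation of MME and MES}\label{sec:est}

Let $\bZ_i=(Z_{1,i},Z_{2,i})$, $1\le i\le n$, be independent copies of $\bZ$, and let $T_n$ be the $k$-th largest of the $Z_{2,i}$. The empirical estimators at level $k/n$ are
\[
\widehat{\MME}_n=\frac1k\sum_{i=1}^n(Z_{1,i}-T_n)_+\ind_{\{Z_{2,i}>T_n\}},\qquad
\widehat{\MES}_n=\frac1k\sum_{i=1}^nZ_{1,i}\,\ind_{\{Z_{2,i}>T_n\}}.
\]
Their consistency is proved in \cite[Propositions 4.1 and 4.3]{DF} through weak convergence of the tail empirical measure and a composition argument in Skorokhod space. With $h_M$ at hand, a variance bound and monotonicity are enough.

\begin{Proposition}
Let Assumption~\ref{A} and {\rm(B1)} hold, and let $\overline F_2\in\RV_{-\beta}$ for some $\beta>0$. Suppose that $k=k(n)\to\infty$, $k/n\to0$ and $b_0^\la(t_{k/n})/n\to0$.
\begin{itemize}
\item[(a)] Then $\widehat{\MME}_n/\MME(k/n)\cinP1$.
\item[(b)] If {\rm(B2)} holds as well, then $\widehat{\MES}_n/\MES(k/n)\cinP1$.
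\end{itemize}
\end{Proposition}

\begin{proof}
Take $a$, $\phi$ and $h_M$ as in the proof of Theorem~\ref{thm}. Put $u=t_{k/n}$, so that $nH(u)\to\infty$ by Lemma~\ref{lem} and $n\overline F_2(u)\sim k$ by Remark~\ref{rem:p}. Define
\[
\widehat\mu_t(f)=\frac1{nH(t)}\sum_{i=1}^nf(\bZ_i/t),\qquad
G_n(c)=\frac1{nH(u)}\sum_{i=1}^n\phi\big(\bZ_i/(cu)\big),\quad c>0.
\]

\noindent\textbf{Step 1.} Fix $c>0$ and let $t=cu$. The identity $\mu_u(h_2(\cdot/c))=\mu_t(h_2)H(t)/H(u)$, Lemma~\ref{lem} and \eqref{eq:hom} give $H(t)/H(u)\to c^{-\alpha_0}$, because $\nu_0(h_2)>0$. In particular $nH(t)\to\infty$. Split $\phi$ into $h_M$ and $\phi-h_M\ge0$. Estimating the first part through its variance and the second through its mean, we find
\[
\E\big|\widehat\mu_t(\phi)-\mu_t(\phi)\big|\le\left(\frac{\mu_t(h_M^2)}{nH(t)}\right)^{1/2}+2\mu_t(\phi-h_M)\longrightarrow2\big(\nu_0(\phi)-\nu_0(h_M)\big)
\]
as $n\to\infty$, by Lemma~\ref{lem} and \eqref{eq:t}. Letting $M\to\infty$ gives $\widehat\mu_t(\phi)\cinP I_a$, and hence $G_n(c)\cinP c^{-\alpha_0}I_a$.

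\medskip
\noindent\textbf{Step 2.} The number $N_n(c)$ of indices with $Z_{2,i}>cu$ is binomial with mean asymptotic to $kc^{-\beta}$. By Chebyshev's inequality, $N_n(c)/k\cinP c^{-\beta}$. Since $T_n>cu$ is equivalent to $N_n(c)\ge k$, it follows that $T_n/u\cinP1$. The function $G_n$ is non-increasing. So for every $c>1$,
\[
G_n(c)\le G_n(T_n/u)\le G_n(1/c)
\]
with probability tending to one. Step 1 and $c\downarrow1$ give $G_n(T_n/u)\cinP I_a$.

On $\{T_n>0\}$ the estimator equals $(n/k)H(u)\,T_n\,G_n(T_n/u)$. By \eqref{eq:t}, the quantity being estimated is asymptotic to $(n/k)H(u)\,u\,I_a$. Their ratio therefore tends to $1$ in probability.
\end{proof}

\section{Conclusion}\label{sec:concl}

The limits of Das and Fasen for the MME and the MES both follow by integrating the inequality \eqref{eq:key}. Homogeneity of $\nu_0$ controls the jump of the payoff at the threshold, and Assumption~\ref{B} is exactly what is needed to control the truncation. Neither regular variation on the full quadrant nor any condition on the margins is required, provided that the normalization uses the actual probability of exceeding the Value-at-Risk.

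\end{document}
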